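# Chaos and Rigidity for Fractional Semilinear Equations on the Line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Up to a translation, a nonconstant periodic solution of $-u''=f(u)$ is even and monotone on half of its period. Cabré, Csató and Mas proved the same for periodic constrained minimizers of nonlocal problems and asked whether it holds for all periodic solutions. We show that both properties fail for $(-\Delta)^s u=f(u)$ for every $s\in(0,1)$, even if $f$ comes from an even double-well potential. In fact, for a single such $f$, every sequence of high and low crests occurs in a bounded solution, and every periodic sequence occurs in a periodic solution. The nonlinearity can be a polynomial, or arbitrarily close to $u-u^3$ in $C^\alpha$ for any $\alpha<1$. In contrast, if $f$ is close to the identity in the Lipschitz norm, then every nonzero bounded solution is periodic and has both properties. Both results rest on a conservation law which involves a surface layer integral.

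## 1 Introduction

The equation
$$(-\Delta)^s u=f(u)\qquad\text{on }\mathbb R,\qquad 0<s<1, \tag{1.1}$$
describes dislocations, phase transitions with long-range interaction and travelling waves of dispersive equations. For $s=1$ and locally Lipschitz $f$, its bounded solutions are easily listed. By uniqueness for the initial value problem, a solution is even about each of its critical points. Hence a nonconstant solution either has at most one critical point, or it is periodic, even about its extrema and monotone between them.

The goal of this paper is to determine whether this picture survives for $s<1$, where there is no initial value problem.

A number of results suggest that it does. For $s=1/2$, it is confirmed by the explicit classifications of Amick and Toland [AT] for the Benjamin–Ono equation and of Toland [To] for the Peierls–Nabarro equation. There is a Hamiltonian identity [CSM, CS], and ground states for power nonlinearities are unique [FL]. Periodic solutions for double-well potentials are constructed in [GZD]. For related dispersive equations, periodic waves are symmetric under an assumption on their profile [BP].

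Closest to our subject is the work of Cabré, Csató and Mas [CCM]. For two classes of operators which contain $(-\Delta)^s$, they prove that every nonconstant periodic constrained minimizer is, after a translation, even and decreasing on half of its period. They leave open whether this is true for all nonconstant periodic solutions. The irregular solutions which we know of for similar equations need further ingredients: the chaotic orbits in [DPV] use a coefficient depending on $x$, and the asymmetric waves in [MS] use a non-monotone symbol.

The paper is organized as follows. Section 2 rewrites (1.1) as an oscillator coupled to a convolution equation, and Section 3 derives a conservation law for this system. Sections 4 and 5 answer the question of [CCM]. Section 6 contains a rigidity theorem, and Section 7 lists open problems. We now outline the results.

### 1.1 A Conservation Law

Write $f(u)=u+g(u)$. We show that (1.1) is equivalent to
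$$s\,(v''+v)=-h,\qquad u=v+R*h,\qquad h=g(u), \tag{1.2}$$
with an explicit positive kernel $R$ of total mass $1/s-1$. The energy of the oscillator $v$, completed by a potential term and a surface layer integral, is conserved (Theorem 3.2). This controls the amplitude of $v$ over arbitrarily long distances, although $R$ decays only algebraically.

### 1.2 Solutions with Prescribed Patterns

We call $f$ *chaotic* if every two-sided sequence of high and low crests occurs in a bounded solution of (1.1), and every periodic sequence occurs in a periodic solution (Definition 2.2). Our main result combines Theorem 4.1, Corollary 5.1 and Lemma 2.3.

> **Theorem.** *Let $s,\alpha\in(0,1)$ and $\varepsilon>0$. There is a smooth odd function $f$ which is positive on $(0,1)$, equals $u-u^3$ for $|u|\ge\varepsilon$, differs from $u-u^3$ by less than $\varepsilon$ in $C^\alpha$, and is chaotic. In particular, (1.1) has*
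> - *a periodic solution which is not even about any point,*
> - *periodic solutions with arbitrarily many local maxima in a minimal period,*
> - *uncountably many oscillating bounded solutions, distinct up to translation, which are not periodic.*

There are also chaotic polynomials whose only real zeros are $0$ and $\pm1$. Moreover, in the uniform topology, chaos holds on an open and dense set of the continuous functions which have a zero (Corollary 5.2).

### 1.3 Rigidity

The same conservation law gives a result in the opposite direction (Theorem 6.1).

> **Theorem.** *If $f(0)=0$ and $f(u)-u$ has a sufficiently small Lipschitz constant, depending only on $s$, then every nonzero bounded solution of (1.1) is periodic. After a translation, it is even and strictly decreasing on half of its period.*

This covers all small solutions of the fractional Allen–Cahn equation, $f(u)=u-u^3$. For this particular nonlinearity, we do not settle the case of large solutions.

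## 2 Preliminaries

### 2.1 Basic Definitions

We fix $s\in(0,1)$. The operator $L=(-\Delta)^s$ is the Fourier multiplier $|\xi|^{2s}$, where $\hat\varphi(\xi)=\int e^{-ix\xi}\varphi(x)\,dx$. Nonlinearities are always continuous.

**Definition 2.1.** A *solution* of (1.1) is a bounded continuous function $u$ with $\int u\,L\varphi=\int f(u)\,\varphi$ for all $\varphi\in C_c^\infty(\mathbb R)$.

If $f$ is smooth, the standard Hölder estimates for $L$ (see [Si, Section 2]) show that solutions are smooth and satisfy (1.1) pointwise.

**Definition 2.2 (Patterns).** Fix levels $a_1<a_2<a_3$. A *crest* of $u$ is a connected component of $\{u>a_1\}$ on which $u$ exceeds $a_2$ somewhere. It is *high* if $u$ exceeds $a_3$ somewhere on it. The function $u$ has *pattern* $\sigma\in\{0,1\}^{\mathbb Z}$ if its crests can be numbered by $\mathbb Z$ from left to right so that the $j$-th crest is high exactly when $\sigma_j=1$.

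The nonlinearity $f$ is *chaotic* if there are levels for which every $\sigma$ is the pattern of a solution, and every periodic $\sigma$ is the pattern of a periodic solution.

**Lemma 2.3.** *Let $f$ be chaotic. Then (1.1) has*

*(a) a periodic solution which is not even about any point;*

*(b) for every $n$, a periodic solution with at least $n$ local maxima in a minimal period;*

*(c) uncountably many non-periodic solutions with infinitely many local maxima, no two of which are translates of each other.*

*Proof.* A function determines its pattern up to a shift, and a reflection reverses the pattern. The periodic repetition of the word $110100$ is not a shift of its reversal. This gives (a).

If $u$ has a pattern, every crest is bounded and therefore contains a local maximum. If $u$ is also periodic, the number of crests per period is a period of the pattern. Patterns of minimal period $n$ thus give (b), and non-periodic patterns give (c). ∎

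We also record a scaling property. For $z\in\mathbb R$ and $\lambda>0$, the function $z+\lambda u$ solves (1.1) exactly when $u$ solves it with the nonlinearity
$$f_{z,\lambda}(u)=\lambda^{-1}f(z+\lambda u). \tag{2.1}$$
Hence $f$ is chaotic if $f_{z,\lambda}$ is.

### 2.2 Splitting the Resolvent

The symbol of $(L-1)^{-1}$ has poles at $\xi=\pm1$. After subtracting them, one is left with the transform of a positive kernel. Decompositions of this kind are used in Kwaśnicki's spectral theory on the half-line [Kw]. We set
$$\varrho(\lambda)=\frac{\sin \pi s}{\pi}\;\frac1{\lambda^{2s}-2\cos\pi s+\lambda^{-2s}},\qquad R(x)=\int_0^\infty e^{-\lambda|x|}\varrho(\lambda)\,d\lambda .$$
On $(0,\infty)$, the functions $R$, $-R'$ and $R''$ are positive and decreasing. The value $R(0)$ may be infinite.

**Lemma 2.4.** *We have $\|R\|_1=1/s-1$ and*
$$\hat R(\xi)=\frac1{|\xi|^{2s}-1}-\frac1{s(\xi^2-1)} . \tag{2.2}$$
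*Moreover,*
$$\int_0^\infty t^j|R^{(j)}(t)|\,dt<\infty\quad(j=0,1,2),\qquad \sum_{m\ge1}R(3m)\le \frac{R(0)}9, \tag{2.3}$$
*and the last sum is finite. Finally, there is an even $k\in L^1(\mathbb R)$ with*
$$\hat k(\xi)=\frac{|\xi|^{2s}-1}{\xi^2-1}>0 .$$

*Proof.* The functions
$$F_1(z)=\frac1{z^s-1}-\frac1{s(z-1)},\qquad F_2(z)=\frac{z^s-1}{z-1}$$
are holomorphic on $\mathbb C\setminus(-\infty,0]$, the singularity at $z=1$ being removable. They are bounded near $0$, tend to zero at infinity and have continuous boundary values on both sides of the cut. Cauchy's formula on a keyhole contour gives
$$F_i(\xi^2)=-\frac1\pi\int_0^\infty\frac{2\lambda}{\lambda^2+\xi^2}\,\operatorname{Im}F_i(-\lambda^2+i0)\,d\lambda\qquad(\xi\ne0).$$
The density $-\pi^{-1}\operatorname{Im}F_i(-\lambda^2+i0)$ equals $\varrho(\lambda)$ for $i=1$ and $\frac{\sin\pi s}{\pi}\frac{\lambda^{2s}}{1+\lambda^2}$ for $i=2$. Define $k$ like $R$, using the second density. Both densities are positive, so letting $\xi\to0$ yields $\|R\|_1=1/s-1$ and $\|k\|_1=1$. Since $2\lambda/(\lambda^2+\xi^2)$ is the transform of $e^{-\lambda|x|}$, the formulas for $\hat R$ and $\hat k$ follow.

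By Tonelli's theorem, the integral in (2.3) equals $j!\int_0^\infty R$. The sum is finite because $R$ is decreasing and integrable. Using $e^t-1\ge t^2$ for $t\ge0$ and the symmetry $\varrho(1/\lambda)=\varrho(\lambda)$, we obtain
$$\sum_{m\ge1}R(3m)=\int_0^\infty\frac{\varrho(\lambda)}{e^{3\lambda}-1}\,d\lambda\le\frac19\int_0^\infty\frac{\varrho(\lambda)}{\lambda^2}\,d\lambda=\frac19\int_0^\infty\varrho(\lambda)\,d\lambda=\frac{R(0)}9 .\qquad∎$$

**Proposition 2.5.** *Let $u$ be bounded and continuous, and set $h=f(u)-u$ and $v=u-R*h$. Then $u$ solves (1.1) if and only if $v\in C^2(\mathbb R)$ and $s(v''+v)=-h$. In this case, $v$, $v'$ and $v''$ are bounded.*

*Proof.* Let $\varphi\in C_c^\infty(\mathbb R)$ and $\psi=k*\varphi$. Taking Fourier transforms and using Lemma 2.4, we find the following identities in $L^1$:
$$(L-1)\varphi=-(\psi''+\psi),\qquad R*(L-1)\varphi=\varphi-\psi/s .$$
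Therefore
$$\int u\,L\varphi-\int f(u)\,\varphi=\int (v+R*h)\,(L-1)\varphi-\int h\varphi=-\int\Big(v\,(\psi''+\psi)+\frac{h\psi}s\Big). \tag{2.4}$$
Suppose that $v$ solves the differential equation. Then $v$ and $v''$ are bounded, hence so is $v'$. All derivatives of $\psi$ are integrable, so an integration by parts shows that (2.4) vanishes.

Conversely, suppose that (2.4) vanishes for all test functions. Applying this to the functions $\varphi(x-\cdot\,)$ gives $k*q=0$ for the bounded continuous function $q=v*(\varphi''+\varphi)+h*\varphi/s$. By Wiener's theorem [Ru, Chapter 9], the translates of an integrable function whose Fourier transform has no zeros span a dense subspace of $L^1$. Hence $q=0$. Thus $s(v''+v)=-h$ holds in distributions, and $v\in C^2$ because $v$ and $h$ are continuous. ∎

We shall use polar coordinates $v=A\cos\theta$, $v'=-A\sin\theta$. Where $A>0$, the oscillator equation becomes
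$$A'=\frac{h\sin\theta}{s},\qquad\theta'=1+\frac{h\cos\theta}{sA}. \tag{2.5}$$
Conversely, if $A$ and $\theta$ satisfy (2.5), then differentiating $v=A\cos\theta$ twice gives $v'=-A\sin\theta$ and $s(v''+v)=-h$.

## 3 A Conservation Law

Along with $R$, we consider the kernels $R_\tau(x)=R(|x|+\tau)$ for $\tau\ge0$. For a bounded continuous function $h$, we define
$$S(X)=\int_{-\infty}^X dx\int_X^\infty dy\;R_\tau'(y-x)\,h(x)\,h(y). \tag{3.1}$$
One variable runs over a region and the other over its complement. Thus $S$ is a surface layer integral in the sense of Finster and Kleiner, who use such integrals to express the conservation laws of nonlocal variational principles ([FK], [Kl, Chapter 3]). For convolution equations, conserved quantities of this type were derived by Bakker and Scheel [BS]. We prove the version that we need.

Estimating $|h(y)|$ by $\|h\|_\infty$ and integrating over $y$, we get
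$$|S(X)|\le\|h\|_\infty\,(R*|h|)(X). \tag{3.2}$$

**Lemma 3.1.** *Assume that $\tau>0$ or that $h$ is Lipschitz. Then $R_\tau*h$ and $S$ are continuously differentiable, and $S'=-h\,(R_\tau*h)'$.*

*Proof.* For $\tau>0$ we have $R_\tau\in W^{1,1}(\mathbb R)$, so that
$$(R_\tau*h)'(X)=\int_0^\infty R_\tau'(t)\,\big(h(X-t)-h(X+t)\big)\,dt. \tag{3.3}$$
If $h$ is Lipschitz, the integrand is bounded by a multiple of $t|R'(t)|$, which is integrable by (2.3). Letting $\tau\to0$ then gives (3.3) for $\tau=0$.

Next, we write
$$S(X)=\int_0^\infty R'_\tau(t)\int_{X-t}^X h(x)\,h(x+t)\,dx\,dt .$$
The inner integral has derivative $h(X)\big(h(X+t)-h(X-t)\big)$. In both cases we may differentiate under the outer integral, and comparison with (3.3) gives the claim. ∎

**Theorem 3.2 (Conservation law).** *Let $h$ and $\tau$ be as in Lemma 3.1, let $g$ be continuous, and set $B(u)=\int_0^ug$. Assume that on an interval $I$ we have $v\in C^2$ and*
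$$s(v''+v)=-h,\qquad u=v+R_\tau*h,\qquad h=g(u).$$
*Then the following quantity is constant on $I$:*
$$E=\frac s2\,\big(v^2+v'^2\big)+B(u)+S. \tag{3.4}$$

*Proof.* The three summands have the derivatives $-hv'$, $\;hv'+h\,(R_\tau*h)'$ and $-h\,(R_\tau*h)'$. ∎

It will be important that the equations are needed only on $I$, even though $S$ involves $h$ on the whole line.

## 4 Solutions with Prescribed Patterns

### 4.1 Nonlinearities with a Small Step

Let $\Gamma(t)=\int_0^tR$. This function is increasing and concave, with $\Gamma(0)=0$. For $w\in(0,1)$, we set
$$b=\frac{w^2}{4\,\Gamma(w)},\qquad\eta=\frac{w^2}{250},\qquad\delta=w^3 .$$
Since $\Gamma(w)\ge wR(1)$, we have $b=O(w)$.

**Theorem 4.1 (Prescribed patterns).** *Let $w$ be sufficiently small, depending only on $s$. Assume that $g(u)=f(u)-u$ satisfies*
$$-\delta\le g\le b+\delta\ \text{ on }[-1,2],\qquad g\le\delta\ \text{ on }[-1,1],\qquad g\ge b-\delta\ \text{ on }[1+\eta,2]. \tag{4.1}$$
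*Then $f$ is chaotic, with the levels $-\frac12$, $\frac12$ and $1$.*

Let us first describe the mechanism. The oscillator runs with an amplitude slightly below $1$. At a given crest, it is consistent that $u$ stays below $1$, so that $h$ is almost zero. It is also consistent that $h\approx b$ on a short interval, because the term $R*h$ then lifts $u$ above $1+\eta$. Every crest can therefore be in either of two states.

We trap the high state between two step functions and apply Schauder's theorem, as Kishimoto and Amari [KA] do for a single bump in a neural field. The remaining difficulty is that every high crest acts on the oscillator. These effects must not accumulate, and for a periodic solution they must cancel exactly. Both facts follow from Theorem 3.2.

The proof occupies the rest of this section. The symbols $O$ and $o$ refer to $w\to0$ and are uniform in all data other than $s$. In particular, they do not depend on the pattern or on its period.

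### 4.2 The Fixed Point Problem

Let $\sigma$ have period $n$, and let $\tau>0$ satisfy $\Gamma(\tau)\le w^2$. Since the period of the solution is unknown, we use the phase $\theta$ as the independent variable. We introduce the windows
$$W=\bigcup_{\sigma_j=1}\big[2\pi j-w,\,2\pi j+w\big],\qquad W'=\bigcup_{\sigma_j=1}\big[2\pi j-\tfrac w2,\,2\pi j+\tfrac w2\big].$$
Let $\mathcal C$ be the set of continuous $2\pi n$-periodic functions $H$ with
$$b\,\mathbf 1_{W'}-\delta\le H\le b\,\mathbf 1_W+\delta. \tag{4.2}$$
This set is nonempty, convex, and closed in the supremum norm.

Set $A_0=1-\frac3{25}w^2$. For $A\in\mathbb R$, let $\tilde A$ denote the point of $[A_0-w^{5/2},A_0+w^{5/2}]$ nearest to $A$. Given $H\in\mathcal C$, we solve
$$\frac{dA}{d\theta}=\frac{H\sin\theta}{s+H\cos\theta/\tilde A},\qquad A(-\tfrac\pi2)=A_0, \tag{4.3}$$
on the interval $J=[-\frac\pi2,\,2\pi n-\frac\pi2]$. The right side is bounded and Lipschitz in $A$, so there is a unique solution.

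We extend $\tilde A$ periodically from $J$. It may jump at the endpoints of $J$, but $\cos\theta$ vanishes there. Hence $\tilde A\cos\theta$ and $\cos\theta/\tilde A$ are Lipschitz on $\mathbb R$, uniformly in $H$. Next, we define $x(\theta)$ by
$$\frac{dx}{d\theta}=\Big(1+\frac{H\cos\theta}{s\tilde A}\Big)^{-1}=1+O(w),\qquad x(-\tfrac\pi2)=0. \tag{4.4}$$
This is a $C^1$-diffeomorphism of $\mathbb R$ with $x(\theta+2\pi n)=x(\theta)+T$ for some $T>0$. Finally, we set
$$h=H\circ x^{-1},\qquad U(\theta)=\tilde A(\theta)\cos\theta+(R_\tau*h)\big(x(\theta)\big).$$
The function $U$ is $2\pi n$-periodic.

**Lemma 4.2.** *For small $w$ and every $H\in\mathcal C$,*
$$U\le1\ \text{ outside }W,\qquad U\ge1+\eta\ \text{ on }W',\qquad U\ge-1,\qquad|U-\cos\theta|\le w^2 .$$
*Moreover, $R*|h|\le w^2$.*

*Proof.* Let $I_i$ be the image of $[2\pi i-w,2\pi i+w]$ under $x$. By (4.4), its length is $2w(1+o(1))$. By (4.2),
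$$|h|\le\delta+b\sum_{\sigma_i=1}\mathbf 1_{I_i}.$$
Fix $\theta$, choose $j$ with $|\theta-2\pi j|\le\pi$, and set $X=x(\theta)$. Since $R$ is even and decreasing in $|x|$, and $\Gamma$ is concave,
$$b\int_{I_j}R(X-y)\,dy\le2b\,\Gamma\big(|I_j|/2\big)\le\Big(\frac12+o(1)\Big)w^2 .$$
For $i\ne j$, the distance from $X$ to $I_i$ is at least $(1-o(1))(2\pi|i-j|-\pi-w)\ge3|i-j|$. Thus
$$b\sum_{i\ne j}\int_{I_i}R(X-y)\,dy\le(1+o(1))\,w^2\,\frac{w}{\Gamma(w)}\sum_{m\ge1}R(3m)\le\Big(\frac19+o(1)\Big)w^2 .$$
Here we used (2.3) and $w/\Gamma(w)\to1/R(0)$. If $R(0)=\infty$, this limit is zero, and the finiteness of the sum suffices. Altogether,
$$|(R_\tau*h)(X)|\le(R*|h|)(X)\le\Big(\frac{\sigma_j}2+\frac19+o(1)\Big)w^2. \tag{4.5}$$
Since $\tilde A=1-(\frac3{25}+o(1))w^2$, this proves $R*|h|\le w^2$ and $|U-\cos\theta|\le w^2$. From $h\ge-\delta$ we get $U\ge-\tilde A-\delta\|R\|_1\ge-1$.

Now let $\theta\notin W$. Then $\sigma_j=0$ or $\cos\theta\le\cos w$. In both cases, $\cos\theta\le1-(\frac{\sigma_j}2+o(1))w^2$. Combining this with (4.5) gives
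$$U(\theta)\le1+\Big(\frac19-\frac3{25}+o(1)\Big)w^2\le1 .$$

Finally, let $\theta\in W'$. Then $h\ge b\,\mathbf 1_{I'}-\delta$ for an interval $I'\ni X$ of length $w(1+o(1))$. By subadditivity of $\Gamma$, we have $\int_{I'}R(X-y)\,dy\ge\Gamma(|I'|)$. Moreover, $\|R-R_\tau\|_1=2\Gamma(\tau)\le2w^2$. Therefore
$$(R_\tau*h)(X)\ge b\,\Gamma(|I'|)-2bw^2-\delta\|R\|_1\ge\Big(\frac14-o(1)\Big)w^2 .$$
Using $\cos\theta\ge1-w^2/8$, we conclude that
$$U(\theta)\ge1+\Big(\frac14-\frac18-\frac3{25}-o(1)\Big)w^2=1+\Big(\frac1{200}-o(1)\Big)w^2\ge1+\eta.\qquad∎$$

**Lemma 4.3.** *There is $H\in\mathcal C$ with $H=g(U)$.*

*Proof.* By Lemma 4.2 and (4.1), the map $H\mapsto g(U)$ takes $\mathcal C$ into itself. Since $R_\tau\in W^{1,1}$, the functions $U$ have a common Lipschitz constant. As $g$ is uniformly continuous on $[-1,2]$, the image of the map is relatively compact.

Suppose that $H_m\to H$ uniformly. Gronwall's inequality shows that the solutions of (4.3) converge uniformly on $J$. Then $x_m$, $x_m^{-1}$ and $h_m$ converge locally uniformly. Since the $h_m$ are uniformly bounded and $R_\tau\in L^1$, it follows that $U_m\to U$ uniformly. The map is thus continuous, and Schauder's theorem gives a fixed point. ∎

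### 4.3 Removing the Cutoff

**Lemma 4.4.** *For a fixed point $H$, we have $A=\tilde A$ on $J$, and $A$ equals $A_0$ at both endpoints of $J$.*

*Proof.* Regard $\theta$ as a function of $x$, and set $u=U(\theta)$ and $v=\tilde A\cos\theta$. The functions $u$ and $h$ are $T$-periodic, and the equations $u=v+R_\tau*h$ and $h=g(u)$ hold on all of $\mathbb R$.

Let $J_1\subset J$ be the largest interval containing $-\frac\pi2$ on which $|A-A_0|\le w^{5/2}$. There $\tilde A=A$, so (4.3) and (4.4) reduce to (2.5). Hence Theorem 3.2 applies on $x(J_1)$ and gives
$$\frac s2\big(A^2-A_0^2\big)=\big(B(u)+S\big)\big|_{x=0}-\big(B(u)+S\big). \tag{4.6}$$
We have $-1\le u\le1+w^2$, so (4.1) implies $|B(u)|\le2\delta+bw^2$. By (3.2) and Lemma 4.2, $|S|\le(b+\delta)w^2$. Consequently, $A-A_0=O(w^3)$ on $J_1$. For small $w$, this is strictly smaller than $w^{5/2}$ in modulus, and continuity forces $J_1=J$.

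We may now evaluate (4.6) at $x=T$. Since $u$ and $S$ are $T$-periodic, the right side vanishes. Thus $A$ returns to the value $A_0$. ∎

The periodic extension of $A$ is therefore continuous. As functions of $x$, the quantities $A$, $\theta$, $u$ and $h$ satisfy (2.5) and
$$u=A\cos\theta+R_\tau*h,\qquad h=g(u) \tag{4.7}$$
on the whole line, with $\theta(0)=-\frac\pi2$.

### 4.4 Passing to the Limit

*Proof of Theorem 4.1.* Let $\sigma\in\{0,1\}^{\mathbb Z}$. Choose periodic sequences $\sigma^{(m)}$ which agree with $\sigma$ on $[-m,m]$. If $\sigma$ is periodic, take $\sigma^{(m)}=\sigma$ and keep $n$ fixed. Choose $\tau_m\to0$, and let $A_m$, $\theta_m$, $u_m$, $h_m$ be the functions constructed above.

By (2.5), the $A_m$ and $\theta_m$ have a common Lipschitz constant. The functions $R_{\tau_m}*h_m$ are equicontinuous, because $R_{\tau_m}\to R$ in $L^1$ and the $h_m$ are uniformly bounded. Hence a subsequence of $(A_m,\theta_m,u_m)$ converges locally uniformly, and so does $h_m=g(u_m)$. The limit satisfies (2.5) and (4.7) with $\tau=0$. By Proposition 2.5, $u$ solves (1.1). If $\sigma$ is periodic, the periods $T_m=2\pi n(1+O(w))$ have a positive accumulation point, which is a period of $u$.

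The limit $\theta$ is an increasing diffeomorphism, and Lemma 4.2 implies:

- $|u-\cos\theta|\le w^2<\frac14$ everywhere;
- if $\sigma_j=0$, then $u\le1$ where $|\theta-2\pi j|\le\pi$;
- if $\sigma_j=1$, then $u\ge1+\eta$ where $\theta=2\pi j$.

By the first property, the set $\{u>\frac12\}$ is covered by the intervals $\{|\theta-2\pi j|\le\frac\pi2\}$. Each of them meets $\{u>\frac12\}$ and lies in $\{u>-\frac12\}$. Consecutive intervals are separated by a point where $\cos\theta=-1$ and hence $u<-\frac12$. So there is exactly one crest for every $j$. By the other two properties, it is high exactly when $\sigma_j=1$. ∎

## 5 Example: Double-Well Potentials

We fix $w$ as in Theorem 4.1, and a smooth odd function $\beta$ supported in $\{1\le|u|\le3\}$ with $0\le\beta\le b$ on $[0,\infty)$ and $\beta=b$ on $[1+\eta,2]$. By Theorem 4.1 and (2.1), a function $f$ is chaotic as soon as, for some $z$ and $\lambda$,
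$$|f_{z,\lambda}(u)-u-\beta(u)|\le\delta\qquad\text{on }[-1,2]. \tag{5.1}$$

### 5.1 Perturbations of the Allen–Cahn Nonlinearity

**Corollary 5.1.** *For all sufficiently small $\lambda>0$, the function*
$$f(u)=u-u^3+\lambda\,\beta(u/\lambda)$$
*is chaotic. It is smooth, odd and positive on $(0,1)$. It equals $u-u^3$ for $|u|\ge3\lambda$, and its distance from $u-u^3$ in $C^\alpha$ is $O(\lambda^{1-\alpha})$.*

*Moreover, there is an even real polynomial $P$ such that $(u-u^3)(1+P(u)^2)$ is chaotic.*

*Proof.* We have $f_{0,\lambda}(u)=u+\beta(u)-\lambda^2u^3$. If $8\lambda^2\le\delta/2$, then (5.1) holds with $\delta/2$ in place of $\delta$. The other properties of $f$ are immediate.

For $3\lambda<1$, we can write $f=(u-u^3)(1+Q^2)$ with a continuous even function $Q$. Approximating $Q$ uniformly on $[-1,1]$ by an even polynomial $P$ preserves (5.1). ∎

In both cases, $G(u)=\int_u^1f$ is an even potential whose only critical points are nondegenerate minima at $\pm1$ and a nondegenerate maximum at $0$. Together with Lemma 2.3, this proves the theorem in Section 1.2.

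### 5.2 Generic Nonlinearities

**Corollary 5.2.** *Let $f$ be continuous with a zero, and let $\varepsilon>0$. Then there is a continuous $f_1$ with $\sup|f_1-f|<\varepsilon$ such that every continuous function uniformly close enough to $f_1$ is chaotic.*

*Proof.* Let $f(z)=0$. On $[z-\lambda,z+2\lambda]$, set $f_1(u)=u-z+\lambda\beta((u-z)/\lambda)$. The supremum of $|f_1-f|$ over this interval tends to zero with $\lambda$. Extend $f_1-f$ continuously by constants to the left and to the right. Every continuous function within distance $\lambda\delta$ of $f_1$ satisfies (5.1). ∎

### 5.3 Clarifying Remarks

**Remark 5.3 (Nonlinearities without zeros).** If $f$ has no zero, then (1.1) has no bounded solution at all. Indeed, test the equation with $\varphi(x/r)$, where $0\le\varphi\not\equiv0$. As $r\to\infty$, the left side is $O(r^{1-2s})$, whereas the right side has modulus at least $cr$ for some $c>0$.

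**Remark 5.4 (The local case).** For $s=1$, the right side of (2.2) vanishes. Then $u=v$ and $S=0$, and a crest cannot be lifted. For every $s<1$, the kernel $R$ is positive, and the construction applies.

**Remark 5.5 (Boundary reactions on the disc).** Let $s=1/2$ and let $f$ be as in Corollary 5.1. Let $u$ be the solution from Lemma 2.3 (a), with minimal period $T$. The harmonic extension $V$ of $e^{i\phi}\mapsto u(T\phi/2\pi)$ to the unit disc satisfies $\partial_\nu V=\frac T{2\pi}f(V)$ on the circle. It is not invariant under any reflection or any nontrivial rotation.

## 6 Rigidity for Nearly Linear Equations

The step in Theorem 4.1 is low but steep. We now show that chaos disappears if the slope of $g$ is small. For exponentially decaying kernels, small solutions can be described by the center manifolds of Faye and Scheel [FS]. Their exponential weights are not available for $(-\Delta)^s$. We compare solutions at equal phase instead, and Theorem 3.2 lets us work in the unweighted supremum norm.

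**Theorem 6.1 (Rigidity).** *There is $\varepsilon=\varepsilon(s)>0$ with the following property. Let $u\not\equiv0$ be a solution of (1.1). Assume that $g(u)=f(u)-u$ vanishes at $0$ and is $\varepsilon$-Lipschitz on an interval containing $0$ and the range of $u$. Then $u$ has a period $T$ such that, after a translation, $u$ is even and $u'<0$ on $(0,T/2)$.*

*Proof.* Constants $C$ depend only on $s$. We assume $\varepsilon\|R\|_1\le\frac12$ and decrease $\varepsilon$ further as needed.

*Step 1: The amplitude is nearly constant.* Let $h$ and $v$ be as in Proposition 2.5, and set $A=(v^2+v'^2)^{1/2}$. From $u=v+R*g(u)$ we get $\|u\|_\infty\le2\sup A$, so that $0<\sup A<\infty$. The scaling (2.1) with $z=0$ preserves the hypotheses. We may thus assume $\sup A=1$, which gives $|u|\le2$ and $|h|\le2\varepsilon$.

The same equation yields
$$\|u(\cdot+t)-u\|_\infty\le|t|+\tfrac12\,\|u(\cdot+t)-u\|_\infty .$$
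Hence $u$ and $h$ are Lipschitz. By Lemma 3.1, $u\in C^1$, and Theorem 3.2 applies with $\tau=0$. Since $|B(u)|+|S|\le C\varepsilon$, the oscillation of $A^2$ is at most $C\varepsilon$. Therefore $\frac12\le A\le1$, and (2.5) gives $\frac12\le\theta'\le2$. We translate $u$ so that $\theta(0)=0$.

*Step 2: The equations in the phase variable.* Regard $A$ as a function of $\theta\in\mathbb R$, and set $U(\theta)=u(x(\theta))$. Define
$$p=\frac{dx}{d\theta}=\Big(1+\frac{g(U)\cos\theta}{sA}\Big)^{-1},\qquad m=g(U)\,p,\qquad d(\phi,\psi)=\Big|\int_\phi^\psi p\,\Big| .$$
Then (1.2) and (3.4) imply
$$U(\theta)=A(\theta)\cos\theta+\int_{\mathbb R}R\big(d(\theta,\phi)\big)\,m(\phi)\,d\phi, \tag{6.1}$$
$$\frac s2\,A(\theta)^2=E-B(U(\theta))-\iint_{\phi<\theta<\psi}R'\big(d(\phi,\psi)\big)\,m(\phi)\,m(\psi)\,d\phi\,d\psi. \tag{6.2}$$
This system for $(A,U)$ is invariant under $\theta\mapsto\theta+2\pi$ and under $\theta\mapsto-\theta$, with the same constant $E$.

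*Step 3: Periodicity and symmetry.* Let $(\bar A,\bar U)$ be the image of $(A,U)$ under one of these two maps, and set
$$D=\|A-\bar A\|_\infty+\|U-\bar U\|_\infty<\infty .$$
The bounds of Step 1 give
$$|m|,|\bar m|\le4\varepsilon,\qquad|p-\bar p|+|m-\bar m|+|B(U)-B(\bar U)|\le C\varepsilon D .$$
For two phases at distance $t$, we have $d,\bar d\ge t/2$ and $|d-\bar d|\le C\varepsilon Dt$. Recall that $R$, $|R'|$ and $R''$ are decreasing. Subtracting the two copies of (6.1), we find
$$\|U-\bar U\|_\infty\le\|A-\bar A\|_\infty+C\varepsilon D\int_0^\infty\Big(R(\tfrac t2)+t\,|R'(\tfrac t2)|\Big)\,dt .$$
In (6.2), for fixed $t=\psi-\phi$, the variable $\phi$ runs over an interval of length $t$. Since $A+\bar A\ge1$, we obtain
$$\|A-\bar A\|_\infty\le C\varepsilon D\,\Big(1+\int_0^\infty\Big(t\,|R'(\tfrac t2)|+t^2R''(\tfrac t2)\Big)\,dt\Big).$$
The integrals are finite by (2.3). Hence $D\le C\varepsilon D$, and $D=0$ for small $\varepsilon$.

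Thus $A$, $U$ and $p$ are even and $2\pi$-periodic. It follows that $u$ is even and has the period $T=\int_0^{2\pi}p\in[\pi,4\pi]$.

*Step 4: Monotonicity.* Let $\omega=2\pi/T$. The phase maps $[0,T/2]$ onto $[0,\pi]$ with $\frac12\le\theta'\le2$, and $v'=-A\sin\theta$. Therefore
$$C^{-1}\sin\omega x\le-v'(x)\le C\sin\omega x\qquad\text{on }[0,T/2]. \tag{6.3}$$
The periodized kernel $R^{\rm per}(x)=\sum_jR(x+jT)$ is convex on $(0,T)$ and symmetric about $T/2$. It is therefore nonincreasing on $(0,T/2]$. For a bounded, odd, $T$-periodic function $\zeta$ and $x\in[0,T/2]$,
$$(R*\zeta)(x)=\int_0^{T/2}\big(R^{\rm per}(x-y)-R^{\rm per}(x+y)\big)\,\zeta(y)\,dy .$$
The bracket is nonnegative because $|x-y|\le\min(x+y,\,T-x-y)$. Since $R*\sin(\omega\,\cdot)=\hat R(\omega)\sin(\omega\,\cdot)$, we conclude that
$$|\zeta(x)|\le|\sin\omega x|\ \text{ for all }x\quad\Longrightarrow\quad|(R*\zeta)(x)|\le\|R\|_1\,|\sin\omega x|\ \text{ for all }x. \tag{6.4}$$

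Almost everywhere, $|h'|\le\varepsilon|u'|$. So $h'=au'$ for an even, $T$-periodic, measurable function $a$ with $|a|\le\varepsilon$. Setting $K\zeta=R*(a\zeta)$, we have $u'=v'+Ku'$, and thus $u'=\sum_{j\ge0}K^jv'$ in $L^\infty$. Applying (6.3) and (6.4) to each term gives $|u'-v'|\le C\varepsilon\,|\sin\omega x|$. For small $\varepsilon$, (6.3) now implies $u'<0$ on $(0,T/2)$. ∎

**Corollary 6.2.** *Let $f\in C^1$ with $f(0)=0$ and $f'(0)>0$. Then every nonzero solution of (1.1) with sufficiently small supremum norm is periodic. After a translation, it is even and strictly decreasing on half of its period.*

*Proof.* Rescaling $x$, we may assume $f'(0)=1$. Then $f(u)-u$ is $\varepsilon$-Lipschitz near $0$, and Theorem 6.1 applies. ∎

Theorem 6.1 also covers the small solutions for every odd $f$ which is close to $u-u^3$ in the Lipschitz norm. Thus the chaos of small amplitude in Corollary 5.1 can be produced by perturbations which are small in $C^\alpha$ for any $\alpha<1$, but not for $\alpha=1$.

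## 7 Outlook

We close with some questions which our results leave open.

*Concerning specific nonlinearities:*

- Is every nonconstant bounded solution of $(-\Delta)^su=u-u^3$ periodic or monotone? Corollary 6.2 covers small solutions only. The step in Section 4 cannot occur if $f$ is concave on $(0,1)$, so concavity is a natural candidate for a hypothesis which restores rigidity.
- How does the optimal constant $\varepsilon(s)$ in Theorem 6.1 depend on $s$?

*Concerning other operators:*

- Our proofs use the positivity and monotonicity of $R$. Which of the other operators considered in [CCM] admit chaotic nonlinearities?
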